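# A short proof that neutral quadratic postcritical sets vary upper semicontinuously

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Qu's semicontinuity theorem for the postcritical set of $e^{2\pi i\alpha}z+z^2$, for all irrational $\alpha$. From the Dudko–Lyubich theory we use only the basic extremal width inequality for Siegel disks of bounded type. The main step is to apply Koebe's one-quarter theorem to two inverse branches that separate at the critical point.

## 1. Introduction

For irrational $\alpha\in(0,1)$ let $P_\alpha(z)=e^{2\pi i\alpha}z+z^2$, with critical point $c=-e^{2\pi i\alpha}/2$. Let $\mathcal O_\alpha$ be the closure of $\{P_\alpha^n(c):n\ge1\}$. Let $\Delta_\alpha$ be the Siegel disk at $0$, or $\{0\}$ if there is none. Put
$$H_\alpha=\mathcal O_\alpha\cup\Delta_\alpha .$$

**Theorem.** *If $\alpha_n,\alpha\in(0,1)$ are irrational and $\alpha_n\to\alpha$, then $H_{\alpha_n}\to H_\alpha$ in the Hausdorff metric. In particular, for every $\epsilon>0$ and all large $n$, the set $\mathcal O_{\alpha_n}\cup\Delta_{\alpha_n}$ lies in the $\epsilon$-neighborhood of $\mathcal O_\alpha\cup\Delta_\alpha$.*

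### Previous results

The second sentence is the main theorem of Qu [Q]. It had been proved for bounded high type by Buff and Chéritat [BC], and for high type by Cheraghi [C], in both cases using Inou–Shishikura renormalization.

Qu starts from the pseudo-Siegel disks of all levels constructed by Dudko and Lyubich [DL], together with their nests of tilings. He proves that hyperbolic geodesics cut uniform quasidisks out of these disks, and analyzes the limits of the pieces. He also takes from [DL] the injectivity of $P_\alpha$ on $\mathcal O_\alpha$.

Hausdorff continuity is also known. It follows from the sector renormalization theory that Dudko and Lyubich built on pseudo-Siegel disks [DL2]; see the summaries in [DL, §1.2] and [L, §2].

### What is new

The contribution is the proof. It works directly with the exterior Riemann maps of bounded type Siegel disks, and needs no pseudo-Siegel disks, tilings, quasidisk estimates or renormalization. The injectivity statement is proved along the way. We use the following three results.

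**(A) Classical facts** (Fatou, Sullivan, Douady; see [M], [D1]). For irrational $\alpha$, we have $\partial\Delta_\alpha\subset\mathcal O_\alpha\subset J(P_\alpha)$. Every bounded Fatou component is eventually mapped onto the Siegel disk $\Delta_\alpha$. There are no such components in the Cremer case.

**(B) Douady–Ghys–Herman–Świątek** (see [D2]). If $\theta$ has bounded type, then $\Delta_\theta$ is a Jordan domain and $c\in\partial\Delta_\theta$. Hence $H_\theta=\overline{\Delta_\theta}$, and $P_\theta$ is conjugate on this set to the rotation by $\theta$.

Let $q_m$ be the continued fraction denominators of $\theta$, and let $\delta_m=\|q_m\theta\|$, where $\|\cdot\|$ is the distance to $\mathbb Z$. An arc of $\partial\Delta_\theta$ has *level $m$* if its length in the rotation coordinate $\mathbb R/\mathbb Z$ is $\delta_m$. For such an arc $I$, let $3I$ be the union of $I$ and its two neighbors of level $m$.

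**(C) The width inequality** [DL, Theorem 1.1]. There is an absolute constant $K$ such that, for every $\theta$ of bounded type and every arc $I$ of any level, the family of curves joining $I$ to $\partial\Delta_\theta\setminus3I$ outside $\Delta_\theta$ has extremal width at most $K$.

Inequality (C) is deep, and we do not reprove it. It is the basic bound of the theory on which both earlier proofs for general $\alpha$ rest. It concerns only conformal invariants of individual bounded type disks, and gives no Euclidean location for the critical orbit or dependence on the parameter. The whole passage from (C) to the Theorem is carried out below.

Some ideas are borrowed. Passing to a circle map through the exterior Riemann map is due to Pérez-Marco [PM]. Step 1 of §3 is an analogue of Childers' theorem on hedgehogs [Ch]. Lemma 2 is the usual compactness argument for Epstein classes. Approximation by bounded type is also used in [DL] and [Q].

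## 2. An estimate for bounded type

Fix $\theta$ of bounded type. Write $P=P_\theta$, $Z=\overline{\Delta_\theta}$, $v=P(c)$ and $\sigma(z)=2c-z$, so that $P\circ\sigma=P$. All constants in this section are independent of $\theta$ and $m$.

We take $m\ge3$ and use three standard facts:

- $2\delta_m<\|\theta\|$;
- $2\delta_{m+2}<\delta_m$;
- the points $k\theta$, $0\le k<q_{m+1}$, cut $\mathbb R/\mathbb Z$ into arcs shorter than $2\delta_m$.

Parametrize $\partial Z$ clockwise by the rotation coordinate, $t\mapsto x(t)$, so that
$$x(t+1)=x(t),\qquad x(0)=v,\qquad P(x(t+\theta))=x(t).$$
Let $\varphi:\{|z|>1\}\to\mathbb C\setminus Z$ be the conformal isomorphism whose boundary extension satisfies $\varphi(1)=v$. Let $\mathbb H$ be the upper half-plane, with hyperbolic distance $d$. Then
$$\Phi(\zeta)=\varphi(e^{-2\pi i\zeta})$$
is a covering $\mathbb H\cup\mathbb R\to\mathbb C\setminus\Delta_\theta$. Define an increasing homeomorphism $\chi$ of $\mathbb R$ by $\Phi\circ\chi=x$ and $\chi(0)=0$. It satisfies $\chi(t+1)=\chi(t)+1$. Put
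$$\ell_m(t)=\chi(t+\delta_m)-\chi(t),\qquad \zeta_m(t)=\chi(t)+i\ell_m(t).$$
Thus $\ell_m(t)$ is the harmonic measure from $\infty$ of an arc of level $m$.

**Lemma 1.** *There are an absolute constant $M$ and an absolute sequence $\epsilon_m\to0$ such that, for all $t$,*
$$\ell_m(t)\le M\ell_m(t\pm\delta_m),\qquad \ell_m(t)\le\epsilon_m .$$

*Proof.* Let $\omega$ denote harmonic measure in $\widehat{\mathbb C}\setminus Z$. For an arc $A\subset\partial Z$, the maximum principle on $\widehat{\mathbb C}\setminus(Z\cup\sigma Z)$ gives
$$\omega(P(z),P(A))\le\omega(z,A)+\omega(\sigma z,A).$$
Hence $\omega(\infty,P(A))\le2\omega(\infty,A)$.

Let $I=x([t,t+\delta_m])$, $a=\ell_m(t)$ and $b=\ell_m(t\pm\delta_m)$. Since $\|\theta\|>2\delta_m$, the arc $I'=\partial Z\setminus3I$ contains $(P|_Z)^{-1}(I)$. So $I'$ has harmonic measure at least $a/2$.

In the coordinate $\Phi$, the arcs $I$ and $I'$ are separated by a gap of length $b$. If $b<a/2$, consider the semicircles centered at the midpoint of the gap, with radii between $b$ and $a/2$. Their union projects injectively, and each gives a curve joining $I$ to $I'$. The family has width $\frac1\pi\log\frac a{2b}$. By (C), the first inequality holds with $M=2e^{\pi K}$.

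The second follows from
$$\ell_m(t)\ge\ell_{m+2}(t)+\ell_{m+2}(t+\delta_{m+2})\ge(1+1/M)\,\ell_{m+2}(t).\qquad\square$$

If $|s-t|\le3\delta_m$, Lemma 1 bounds $\ell_m(s)$ and $|\chi(s)-\chi(t)|$ by a constant times $\ell_m(t)$. The same holds with $s$ and $t$ exchanged. Therefore
$$d(\zeta_m(s),\zeta_m(t))=O(1)\quad\text{whenever }|s-t|\le3\delta_m. \tag{1}$$

**Lemma 2.** *For every $R$ there is $R'$ with the following property. Let $f:\mathbb H\to\mathbb H$ be holomorphic with nowhere vanishing derivative. Suppose that, for some $t,\tau\in\mathbb R$, it extends continuously to $\chi((t,t+3\delta_m))$, and that $f(\chi(s))=\chi(s+\tau)$ there. If $d(\zeta,\zeta_m(t))\le R$, then*
$$d(f(\zeta),\zeta_m(t+\tau))\le R',\qquad \operatorname{Im}f(\zeta)\le R'\,|f'(\zeta)|\operatorname{Im}\zeta .$$

*Proof.* Make real affine changes of coordinate in the source and target so that the interval and its image both become $(0,1)$. By Lemma 1, the points $\zeta_m(t)$ and $\zeta_m(t+\tau)$ now lie in a fixed compact subset of $\mathbb H$. Also by Lemma 1, the points $a=\chi(t+\delta_m)$ and $b=\chi(t+2\delta_m)$ now lie in a fixed compact subset of $(0,1)$, and $f(b)-f(a)$ has an absolute positive lower bound.

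By reflection, $f$ extends to a holomorphic self-map of $(\mathbb C\setminus\mathbb R)\cup(0,1)$. These normalized maps form a normal family, and all their limits are finite and nonconstant. By the open mapping theorem and Hurwitz's theorem, every limit maps $\mathbb H$ into $\mathbb H$ with nonvanishing derivative. Both bounds follow by compactness. $\square$

### Inverse branches

For $j\in\mathbb Z$, the map $\Phi$ omits $v$ on the simply connected set $\mathbb H\cup(j,j+1)$. So there is a unique continuous $g_j$ on this set with $P\circ g_j=\Phi$ and $g_j(\chi(s))=x(s+\theta)$ for $j<s<j+1$.

Since $P(Z)=Z$, the image $g_j(\mathbb H)$ misses $Z$. We can therefore lift $g_j=\Phi\circ h_j$, where $h_j:\mathbb H\to\mathbb H$ is holomorphic, extends continuously to $(j,j+1)$, and satisfies
$$P\circ\Phi\circ h_j=\Phi,\qquad h_j(\chi(s))=\chi(s+\theta)\quad(j<s<j+1).$$
In particular, $h_j'$ does not vanish on $\mathbb H$.

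By uniqueness, $g_{j-1}(\zeta)=g_j(\zeta+1)$. The loop $\Phi([\zeta,\zeta+1])$ winds once around $v$, so continuation along it exchanges the two branches of $P^{-1}$. Thus
$$\Phi\circ h_{j-1}=\sigma\circ\Phi\circ h_j\quad\text{on }\mathbb H. \tag{2}$$

Finally, put $\rho(\zeta)=|\Phi'(\zeta)|\operatorname{Im}\zeta$. If $\operatorname{Im}\zeta$ is small in terms of $R$, then $\Phi$ is univalent on the hyperbolic disk of radius $R+1$ about $\zeta$. For such $\zeta$, Koebe's distortion theorem gives
$$|\Phi(\zeta')-\Phi(\zeta)|\le C_R\,\rho(\zeta)\quad\text{whenever }d(\zeta,\zeta')\le R. \tag{3}$$

The next proposition is the heart of the proof. Part (a) places a whole curve surrounding $Z$ near a *finite* piece of the critical orbit.

**Proposition 3.** *There are absolute constants $C$ and $m_0$ such that the following hold for $m\ge m_0$.*

*(a) For every $t\in\mathbb R$,*
$$\operatorname{dist}\bigl(\Phi(\zeta_m(t)),\ \{P^k(v):0\le k<q_{m+1}\}\bigr)\le C\rho(\zeta_m(t)).$$

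*(b) There are points $\xi_\pm$ within hyperbolic distance $C$ of $\zeta_m(\theta)$ such that*
$$\Phi(\xi_-)=\sigma\Phi(\xi_+),\qquad P(\Phi(\xi_\pm))=\Phi(\zeta_m(0)).$$

*Proof.* Let $j\in\mathbb Z$, and let $\eta$ be at bounded distance from $\zeta_m(j)$. Apply Lemma 2 to $h_j$ with the interval $(j,j+3\delta_m)$, and to $h_{j-1}$ with the interval $(j-3\delta_m,j)$. Together with (1), this shows that
$$\xi_+=h_j(\eta)\ \text{ and }\ \xi_-=h_{j-1}(\eta)\ \text{ are at bounded distance from }\zeta_m(j+\theta). \tag{4}$$
Taking $j=0$ and $\eta=\zeta_m(0)$, and using (2), proves (b).

For (a), write $\zeta=\zeta_m(t)$ and $w=\Phi(\zeta)$. Let $r$ be the distance to be estimated. Let $k\ge0$ be the least integer such that the interval $(t,t+3\delta_m)+k\theta$ contains an integer $j$. Then $k<q_{m+1}$.

Since $k$ is least, we can compose $k$ of the maps $h_i$ to obtain a map $f$ as in Lemma 2, with $\tau=k\theta$ and $P^k\circ\Phi\circ f=\Phi$. By Lemma 2 and (1), the point $\eta=f(\zeta)$ is at bounded distance from $\zeta_m(j)$. Define $\xi_\pm$ by (4), and put $F=h_j\circ f$. The derivative bounds of Lemma 2 for $f$ and for $h_j$ give
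$$\operatorname{Im}\xi_+\le C_1|F'(\zeta)|\operatorname{Im}\zeta. \tag{5}$$

By (2), the points $w_\pm=\Phi(\xi_\pm)$ are two distinct preimages of $w$ under $P^{k+1}$. The disk $D(w,r)$ contains no critical value of $P^{k+1}$. It therefore carries a univalent inverse branch $G$ of $P^{k+1}$ with $G(w)=w_+$. This branch omits $w_-$, and $G\circ\Phi=\Phi\circ F$ near $\zeta$.

Choose $m_0$ so large that (3) applies to the pair $\xi_\pm$. This is possible by (4) and Lemma 1. Koebe's one-quarter theorem, (3) and (5) now give
$$\frac r4\,|G'(w)|\le|w_+-w_-|\le C_2\,|\Phi'(\xi_+)|\operatorname{Im}\xi_+\le C_1C_2\,|G'(w)|\,\rho(\zeta).$$
Dividing by $|G'(w)|$ proves (a). $\square$

## 3. Proof of the Theorem

Let $\alpha$ be irrational, and let $\theta_n\to\alpha$ be of bounded type. We first prove that $H_{\theta_n}\to H_\alpha$. These sets all lie in $\{|z|\le2\}$, so it suffices to show that every subsequential Hausdorff limit $L$ equals $H_\alpha$.

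From now on $P,c,v,\sigma,q_m,\delta_m$ refer to $\alpha$. The set $L$ is a continuum containing $0$ and $c$, and $P(L)=L$. Let $X$ be the union of $L$ and its bounded complementary components. By the maximum principle, $P(X)\subset X$.

**Passing to the limit.** Let $\varphi_n,\chi_n$ be the maps of §2 for $\theta_n$. By Carathéodory's kernel theorem, a subsequence of $\varphi_n$ converges locally uniformly to a conformal isomorphism $\varphi:\{|z|>1\}\to\mathbb C\setminus X$.

For each fixed $m$, we have $q_m(\theta_n)=q_m$ for large $n$, and $\delta_m(\theta_n)\to\delta_m>0$. By Lemma 1, the $\chi_n$ are therefore equicontinuous. We may assume that they converge uniformly to a continuous nondecreasing function $\chi$ with $\chi(t+1)=\chi(t)+1$.

Define $\Phi$ and $\rho$ on $\mathbb H$, and $\ell_m$ and $\zeta_m$ on $\mathbb R$, by the same formulas as before. The inequalities of Lemma 1 persist. In particular $\ell_m(t)>0$, since otherwise $\chi$ would be constant. So, for fixed $m$ and $t$, the points occurring in Proposition 3 stay in a compact subset of $\mathbb H$ as $n\to\infty$. Hence Proposition 3 holds for the limit objects.

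Estimate (3) also holds, since it uses only the univalence of $\varphi$. Moreover, the one-quarter theorem gives $\rho(\zeta)\le4\operatorname{dist}(\Phi(\zeta),X)$ for $\operatorname{Im}\zeta<1/2$. Consequently
$$\rho(\zeta)\to0\quad\text{uniformly as }\operatorname{Im}\zeta\to0. \tag{6}$$

**Step 1: $\partial X\subset\mathcal O_\alpha$.** Consider the closed curves $\Gamma_m=\Phi(\zeta_m([0,1]))$. By Proposition 3(a) and (6),
$$\max_{w\in\Gamma_m}\operatorname{dist}(w,\mathcal O_\alpha)\to0\qquad(m\to\infty).$$
Each $\Gamma_m$ is the $\varphi$-image of a loop that goes once around the annulus $1<|z|\le e^{2\pi\epsilon_m}$. So, for $m$ large, it separates $X$ from any given point $y\notin X$.

For $z\in\partial X$, the segment $[z,y]$ thus meets $\Gamma_m$ for all large $m$. It therefore meets the closed set $\mathcal O_\alpha$. Letting $y\to z$ gives $z\in\mathcal O_\alpha$.

**Step 2: $P$ is injective on $X$.** Suppose that $z,\sigma z\in X$ with $z\ne c$. On the simply connected domain $\widehat{\mathbb C}\setminus X$ define
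$$\Lambda(u)=\log\frac{u-z}{u-\sigma z},\qquad\Lambda(\infty)=0 .$$
The open set $V=P^{-1}(\widehat{\mathbb C}\setminus X)$ is $\sigma$-invariant and disjoint from $X$. It is connected, because each of its components must contain $\infty$. Replacing $u$ by $\sigma u$ inverts the fraction, so $\Lambda\circ\sigma=-\Lambda$ on $V$.

Take $\xi_\pm$ from Proposition 3(b), and let $\gamma_m\subset\mathbb C\setminus X$ be the $\Phi$-image of the geodesic segment between them. The endpoints of $\gamma_m$ lie in $V$ and are symmetric about $c$. So $\Lambda$ takes opposite values at them.

By (3) and (6), $\operatorname{diam}\gamma_m\to0$. The curves $\gamma_m$ therefore shrink to $c$, and $e^\Lambda\to-1$ uniformly on them. For large $m$, the values of $\Lambda$ on the connected set $\gamma_m$ are then all close to a single odd multiple of $\pi i$. Two such values cannot be opposite, a contradiction.

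**Step 3: $L=H_\alpha$.** Let $U$ be a component of the interior of $X$. Since $P(X)\subset X$, it lies in the Fatou set. By Step 1 and (A), its boundary lies in the Julia set. So $U$ is a bounded Fatou component.

By (A), $P^k(u)=0=P^k(0)$ for some $u\in U$ and $k\ge0$. Step 2 gives $u=0$, and hence $U=\Delta_\alpha$. Together with Step 1, this proves
$$L\subset X\subset H_\alpha .$$

Conversely, $L$ is closed and invariant and contains $0$ and $c$, so it contains $\mathcal O_\alpha\cup\{0\}$. If $\Delta_\alpha$ is a Siegel disk, each of its invariant circles separates $0$ from $c$, and so meets $L$. Orbits are dense in these circles, so $\Delta_\alpha\subset L$. Thus $L=H_\alpha$.

**Conclusion.** We have shown that, for every irrational $\alpha$, $H_\theta\to H_\alpha$ as $\theta\to\alpha$ through numbers of bounded type.

Now let $\alpha_n\to\alpha$ be arbitrary irrationals. Applying this result at each $\alpha_n$, choose $\theta_n$ of bounded type such that $|\theta_n-\alpha_n|<1/n$ and the Hausdorff distance between $H_{\theta_n}$ and $H_{\alpha_n}$ is less than $1/n$. Then $\theta_n\to\alpha$, so $H_{\theta_n}\to H_\alpha$. Therefore $H_{\alpha_n}\to H_\alpha$. $\blacksquare$

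**Remark.** The proof also shows that $H_\alpha=L=X$ is a full continuum with boundary $\mathcal O_\alpha$, and that $P_\alpha:H_\alpha\to H_\alpha$ is a homeomorphism. It thus recovers the Mother Hedgehog Theorem [DL, Theorem 1.2] from (A)–(C).
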